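\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Endpoints of 6D SCFTs Coupled to Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A 6D superconformal field theory (SCFT) engineered in F-theory sits at an orbifold point $\mathbb{C}^2/\Gamma$ of the base, and infinitely many groups $\Gamma\subset U(2)$ are allowed locally. We determine exactly which of them occur on the base of a compact elliptic Calabi-Yau threefold, where gravity is dynamical. Each infinite series stops at an explicit length, and we construct a compact model for every group that survives. The $(2,0)$ theories that couple to $(1,0)$ supergravity in this way are precisely $A_{N\leq 23}$, $D_{N\leq 16}$ and $E_{6,7,8}$. The order of $\Gamma$, and hence of the defect group of the SCFT, is at most $588$, and this value is attained.}

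\begin{document}
\maketitle

\section{Introduction and summary}\label{s:intro}

Six-dimensional superconformal field theories (SCFTs) arise in F-theory \cite{Vafa,MV} when curves in the base of an elliptic Calabi-Yau threefold shrink to a point. That point is an orbifold $\bC^2/\Gamma$, with $\Gamma$ a finite subgroup of $U(2)$ containing no reflections. Heckman, Morrison and Vafa \cite{HMV} listed the groups allowed on a non-compact base. They label $\Gamma$ by its \emph{endpoint}, the configuration of curves in the minimal resolution. The list contains infinite series, and one endpoint can support many SCFTs \cite{HMRV}.

For gravity to be dynamical, the base must be compact. Del Zotto, Heckman, Morrison and Park \cite{DHMP} showed that on a compact orbifold base the anomalies of the SCFTs are captured by the intersection theory of fractional divisors. They worked out the case of $\bP^2/\bZ_3$, and asked which entries of the local list can be recoupled to gravity.

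Only finitely many can \cite{Gross,HV}, and further compact examples appear in \cite{AGGO,BLO}. The strongest general constraints so far concern the number $T$ of tensor multiplets. Birkar and Lee proved $T\leq 567$ geometrically \cite{BL}. Kim, Vafa and Xu obtained $T\leq193$ from assumptions on BPS strings \cite{KVX}, and building blocks for such supergravity theories were enumerated in \cite{HJK}. To our knowledge, the set of groups $\Gamma$ has not been determined. In this paper we determine it.

To state the result, write a curve of self-intersection $-k$ as $k$. The local list consists of $E_6$, $E_7$, $E_8$ and the linear and forked endpoints
\be
\overline{\beta(s_-)}\;\underbrace{2\,\cdots\,2}_{n-2}\;\beta(s_+)\,,
\qquad\qquad D_{n+2}\;\beta(s)\,.
\label{endpoints}
\ee
The twelve tails $\beta(s)$ are given in table \ref{t:tails}, and the bar reverses a tail. In the forked case the tail extends the long arm of the $D_{n+2}$ diagram, and $s\in\{\frac13,\frac12,\frac23,1\}$. The short endpoints with $n=0,1$ are defined in section \ref{ss:endpoints}.

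\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$s$ & $\frac16$&$\frac15$&$\frac14$&$\frac13$&$\frac25$&$\frac12$&$\frac35$&$\frac23$&$\frac34$&$\frac45$&$\frac56$&$1$\\ \hline\hline
$\beta(s)$ &7&6&5&4&42&3&33&32&322&3222&32222&2\\ \hline
$J(s)$ &8&7&7&7&7&8&7&7&7&7&7&11\\ \hline
$e(s)$ &5&5&5&5&5&4&5&5&5&5&5&1\\ \hline
\end{tabular}
\caption{The tails, one digit for each curve, and the two integers that enter the bounds. In every column $e(s)\geq 12-J(s)$.}
\label{t:tails}
\end{table}

\medskip
\noindent\textbf{Main result.} {\it A singularity $\bC^2/\Gamma$ occurs on the compact base of a 6D $(1,0)$ F-theory vacuum if and only if its endpoint is one of the following:
\begin{enumerate}
\item A linear endpoint with $n\leq 1$, or with
\be
n\leq J(s_-)+J(s_+)+1\,.
\label{mainA}
\ee
\item A forked endpoint with
\be
n\leq 14-e(s)\,.
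\label{mainD}
\ee
The last members of the four series are $D_{11}4$, $D_{12}3$, $D_{11}32$ and $D_{16}$.
\item $E_6$, $E_7$ or $E_8$.
\end{enumerate}}

Several sharp bounds follow. The $(2,0)$ theories that can be recoupled are exactly $A_{N\leq23}$, $D_{N\leq16}$ and $E_{6,7,8}$. The rank of an E-string theory is at most $24$. The order of $\Gamma$ is at most $588$, with equality only for the endpoint $7\,2^{15}\,7$.

The result concerns the conventional (unfrozen) phase of F-theory, and it classifies the groups $\Gamma$. It excludes every SCFT with a forbidden endpoint, whatever its gauge algebra and whatever else lives on the base. For an allowed endpoint it supplies at least one SCFT, which need not be the minimal one.

The idea of the proof is that a long endpoint forces a heterotic description. Its middle part lies in a fiber of a ruling of the base, where it behaves like a stack of M5-branes, and the length of the stack is bounded by a tadpole inequality. The ends of the chain need not lie in the fiber. In the extremal model they are the two $E_8$ walls themselves, which is why $J(\frac16)=8$.

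Section \ref{s:local} sets up the problem and describes the Weierstrass model near a long endpoint. The bounds \eqref{mainA} and \eqref{mainD} are proved in section \ref{s:global}. In section \ref{s:models} we construct the compact models and derive the consequences above, and section \ref{s:future} lists open questions. The appendices contain a short derivation of the local list and a combinatorial estimate.

\section{F-theory near an orbifold point}\label{s:local}

\subsection{Geometric preliminaries}\label{ss:prelim}

The tensor branch of a compact $(1,0)$ vacuum is described by a smooth projective surface $\hat B$, which is rational or Enriques \cite{Grassi}, and a Weierstrass model
\be
y^2=x^3+fx+g\,,\qquad f\in H^0(-4K)\,,\quad g\in H^0(-6K)\,,
\ee
with no point where $(f,g)$ vanish to orders $(4,6)$ or more. We say that $\bC^2/\Gamma$ \emph{occurs} if curves on some such $\hat B$ contract to this singularity.

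We will work on partial blowdowns of $\hat B$, where $(4,6)$ points are present. For a curve $C$ on any smooth birational model, set
\be
\lambda(C)=\max\left(1-\tfrac14\ord_Cf\,,\;1-\tfrac16\ord_Cg\right),
\ee
where $f$ and $g$ are viewed as rational sections of $-4K$ and $-6K$ on that model. Call a smooth rational or Enriques surface $Y$, with holomorphic $f$ and $g$, \emph{admissible} if $\lambda>0$ for all curves on $Y$ and on its iterated blowups. On such a surface define
\be
D=\tfrac1{12}\dv(c_1f^3+c_2g^2)\equiv-K_Y
\ee
for general constants $c_1,c_2$. The moving components of $D$ have coefficient $\frac1{12}$. Every other curve, and in particular every curve of negative self-intersection, has coefficient
\be
1-\lambda(C)\in\left\{0,\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\right\}.
\ee
The value $\frac56$ marks an $E_8$ brane, where $\ord g=5$. The pair $(Y,D)$ is the log Calabi-Yau pair used in \cite{BL}.

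Any smooth blowdown of $\hat B$ is admissible, since every exceptional curve over a point that is not a $(4,6)$ point has $\lambda>1$. Conversely, admissibility says that $(Y,D)$ is Kawamata log terminal. Then only finitely many exceptional curves have $\lambda\leq1$ \cite[Prop.~2.36]{KM}, so blowing up $(4,6)$ points ends at some $\hat B$. A quotient singularity is determined by its resolution graph \cite{Brieskorn}, and a configuration with that graph can always be contracted \cite{Artin}. Therefore \emph{$\bC^2/\Gamma$ occurs exactly when its endpoint lies on an admissible surface.}

We keep the name $D$ for its image on a blowdown of $Y$, which is again effective and anticanonical. When a point where $D$ has multiplicity $\mu$ is blown back up, the exceptional curve has coefficient $\mu-1$. For a smooth rational curve $V$ with coefficient $d$, adjunction gives
\be
0\leq (D-dV)\cdot V=2+(1-d)V^2\,.
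\label{adj}
\ee
In particular $d\geq\frac13$ if $V^2\leq-3$.

\subsection{Endpoints and fractions}\label{ss:endpoints}

We use a toric form of the local list, derived in appendix \ref{ap:local}. It restates the series of \cite{HMV,MR} and their description by fractional M5-branes \cite{DHTV,MOST}.

Let $(z,w)$ be torus coordinates, vanishing to orders $(u_1,u_2)$ on the divisor with ray $u$. A linear endpoint is the minimal resolution of the cone spanned by
\be
v_\pm=h_\pm\,(r_\pm,1)\,,\qquad |\Gamma|=h_-h_+(r_+-r_-)\,,
\label{cone}
\ee
where $r_-<r_+$ are fractions with reduced denominators $h_\pm\leq6$. Each integer $i$ with $r_-<i<r_+$ gives a curve $C_i$ of the endpoint, with ray $(i,1)$. Let $n$ be the number of these curves. If $n\geq1$ we shift so that they are $C_1,\dots,C_n$, and write
\be
r_-=1-s_-\,,\qquad r_+=n+s_+\,,\qquad 0<s_\pm\leq1\,.
\ee
For $n\geq2$, resolving the cone gives \eqref{endpoints}, and $C_n$ is the first curve of $\beta(s_+)$.

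A forked endpoint resolves the quotient of the symmetric cone $r_\pm=\pm(n+s)$ by
\be
(z,w)\mapsto(z^{-1},-w)\,.
\label{inv}
\ee
Here $n\geq0$, the denominator $h$ of $s$ is at most $3$, and $|\Gamma|=4h^2(n+s)$. The involution exchanges $C_i$ with $C_{-i}$ and has two fixed points on $C_0$, which produce the two $-2$ curves of the fork. It fixes no curve, so orders of vanishing along the $C_i$ can be computed on the cover.

\subsection{The plateau of a long endpoint}\label{ss:plateau}

Consider a cone \eqref{cone} with at least eleven curves $C_i$. It may be the cover of a forked endpoint. With $\partial=z\partial_z\wedge w\partial_w$, expand $f$ and $g$ in terms
\be
z^{-m_1}w^{-m_2}\,\partial^{\,\nu}\,,
\ee
where $\nu=4$ for $f$ and $\nu=6$ for $g$. Such a term has order $\nu-m\cdot u$ along the ray $u$. Hence $\lambda(u)$ is the maximum of $m\cdot u/\nu$ over the exponents $m$ that appear.

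We describe the right end and drop the subscript on $s_+$ and $h_+$. Holomorphy along $v_+$ requires $m_1(n+s)+m_2\leq\nu/h$. If $m_1\geq1$, it follows that
\be
m\cdot(n-j,1)\leq\lfloor\nu/h-s\rfloor-j\qquad(j\geq0)\,.
\label{rising}
\ee
Such an exponent contributes at most $(5-j)/6$ to $\lambda(C_{n-j})$ if $h=1$, and at most $(2-j)/6$ if $h\geq2$. Exponents with $m_1\leq-1$ obey the mirror statement.

At a curve five or more steps from both ends, $\lambda>0$ must therefore come from an exponent with $m_1=0$. Let $t$ be the largest value of $m_2/\nu$ among these exponents, and set
\be
\delta_\pm=\begin{cases}\max(0,5-\lfloor6t\rfloor)\,,&h_\pm=1\,,\\ 1\,,&h_\pm\geq2\,.\end{cases}
\ee
We have $\frac16\leq t\leq1/h_\pm$. In the forked case, invariance under \eqref{inv} makes $m_2$ even, so $t\geq\frac13$. We will need two properties.

\begin{itemize}
\item[(P1)] $\lambda(C_i)=t$, except possibly for the first $\delta_-$ and the last $\delta_+$ values of $i$. We call the remaining curves the \emph{plateau}. For all $i$ we have $t\leq\lambda(C_i)\leq\max(t,\frac56)$. If $h\geq2$ and $t\geq\frac13$, then also $\lambda(C_n)=t$.
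\item[(P2)] Either $\ord_{C_n}g\geq e(s)$, or else $\ord_{C_n}g=\ord_{C_{n-1}}g=e(s)-1$ and no component of $\dv g$ of multiplicity one meets $C_n$.
\end{itemize}

Property (P1) is immediate from the estimates above. For (P2), equation \eqref{rising} shows that exponents of $g$ with $m_1\neq0$ have $m\cdot(n,1)\leq6-e(s)$. Those with $m_1=0$ have $m_2\leq6/h$, so they obey the same bound unless $h\leq3$ and $m=(0,6/h)$. If this exponent appears, it is maximal on both $(n-1,1)$ and $v_+$, and it is the only maximal one on $(n,1)$. Near $C_n$, the section $g$ is then $w^{-6/h}\partial^6$ times a unit. Its order along $C_{n-1}$ and $C_n$ is $6-6/h=e(s)-1$, and all its orders near $C_n$ are multiples of $6/h\geq2$. This proves (P2).

\section{The case of a compact base}\label{s:global}

We now prove the bounds. An endpoint violating \eqref{mainA} or \eqref{mainD} contains a connected configuration of at least twelve $-2$ curves. An Enriques surface has Picard number ten, so in this section $Y$ is an admissible rational surface.

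\subsection{Choosing a ruling}\label{ss:ruling}

Let $Z\subset Y$ be a configuration of at least nine $-2$ curves, of type $A$ or $D$. We claim that after contracting $-1$ curves disjoint from $Z$, there is a $-1$ curve $E$ with the following property.
\begin{itemize}
\item[(A)] In type $A$, the curve $E$ meets only an end of $Z$, and $Z\cup E$ contracts to a smooth point.
\item[(D)] In type $D$, the curve $E$ meets the end of the long arm, and $Z\cup E$ is a fiber of a ruling. The two curves of the fork have multiplicity one, and the others have multiplicity two.
\end{itemize}
This is the minimal model program for surfaces with rational double points \cite{Morrison,KM}, and we recall the argument. Contract $Z$ and choose a $K$-negative extremal ray. It cannot contract the surface to a point, since $K^2\leq0$.

If the contraction is birational, it comes from a $-1$ curve $E$ with $Z\cup E$ negative definite. When $E$ misses $Z$, contract it and start again. Otherwise negative definiteness forces $E\cdot Z=1$. Contracting $E$ turns its neighbor into a $-1$ curve, and induction shows that we are in case (A).

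If the contraction is a ruling, its fiber through the singular point resolves to $Z\cup E$ for a single curve $E$. This must be a $-1$ curve, of multiplicity two because $-K\cdot F=2$ for a fiber $F$. Such a curve meets either one component of multiplicity two or two components of multiplicity one. Contracting until the second possibility arises gives case (D).

\medskip
Now fix any ruling of $Y$. In each fiber we may keep any one component of multiplicity one and contract the rest, reaching a Hirzebruch surface $\bF$. Call a point of a fiber \emph{free} if it lies on only one component. On the way back from $\bF$ to $Y$, the multiplicity of a new curve is the sum of the multiplicities of the components through its center. This leads to two kinds of chains.

A \emph{simple chain} is a chain of components of multiplicity one. If any member is kept on $\bF$, the others arise in order, in either direction, by blowing up a free point of the preceding one. A simple chain with $\ell+1\geq3$ members is \emph{flat} of level $t$ if all of them have $\lambda=t$.

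A \emph{double chain} is a sequence $P_0,\dots,P_\rho$ of components of multiplicity two, obtained as follows. Blow up a point of a fiber $F_0\subset\bF$ to get $F_1$, then $F_0\cap F_1$ to get $P_0$, and then a free point of each $P_i$ to get $P_{i+1}$. For a suitable $\bF$, every component of multiplicity two is the last member of such a chain. It is \emph{flat} of level $t$ if $\rho\geq1$ and $\lambda(P_{\rho-1})=\lambda(P_\rho)=t$.

As in \cite{BL}, split $D=D_h+D_v$ into horizontal and vertical parts, so that $D_h\cdot F=2$. If $C'$ arises from a free point $q\in C$, then
\be
\operatorname{mult}_qD_h=1+\lambda(C)-\lambda(C')\,.
\label{free}
\ee

\subsection{A tadpole inequality}\label{ss:tadpole}

Pull $\bF$ back along a finite cover of the base $\bP^1$ over which $D_h$ splits into distinct sections, $D_h=\sum_ad_aS_a$. We call these the \emph{sheets} and order their weights as $d_1\geq d_2\geq\cdots$, with $\sum d_a=2$. Let $\langle a,b\rangle$ be $S_a\cdot S_b$ divided by the degree of the cover. For $a\neq b$ it is a sum of non-negative terms, one for each fiber of $\bF$. Each term is an order of contact, averaged over the points of the cover above that fiber.

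Suppose we have numbers $\omega_{ab}=\omega_{ba}\geq0$, for $a\neq b$, with $\sum_{b\neq a}\omega_{ab}=d_a$. Then $D_h=\sum_{a<b}\omega_{ab}(S_a+S_b)$ and $\sum_{a<b}\omega_{ab}=1$. Any two sections satisfy $S_a+S_b\equiv-K_{\rm rel}+(S_a\cdot S_b)F$, while $D\equiv-K_{\rm rel}+2F$ on $\bF$. Comparing the two gives
\be
\sum_{a<b}\omega_{ab}\langle a,b\rangle=2-\deg D_v\,,
\label{budget}
\ee
where $\deg D_v$ is the sum of the coefficients of the fibers of $\bF$.

Assume for now that $d_2<\frac56$. We show in appendix \ref{ap:pairs} that $\omega$ can be chosen so that, for \emph{every} set $\cA$ of sheets of total weight one,
\be
\sum_{\{a,b\}\subset\cA}\omega_{ab}\geq\frac1c\,,\qquad
c=\begin{cases}6\,,&d_1\leq\frac23\,,\\ 8\,,&d_1=\frac34\,,\\ 9\,,&d_1=\frac56\,,\ d_2\leq\frac23\,,\\ 10\,,&d_1=\frac56\,,\ d_2=\frac34\,.\end{cases}
\label{pairs}
\ee

Take a flat simple chain and keep its first member on $\bF$. Use local coordinates $(\zeta,\xi)$ in which this fiber is $\xi=0$. By \eqref{free}, $D_h$ has multiplicity one at each of the $\ell$ points that are blown up. The multiplicity of a branch cannot increase under blowup, so each branch has the same multiplicity at all $\ell$ points. At the last point, its multiplicity therefore equals its intersection number with the fiber. The branches through these points thus supply a set of sheets of total weight one, all of the form $\zeta=\varphi(\xi)+O(\xi^\ell)$ for one polynomial $\varphi$. Since $\deg D_v\geq1-t$, equations \eqref{budget} and \eqref{pairs} give
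\be
\ell\leq c\,(1+t)\,.
\label{simple}
\ee

Next take a flat double chain. Now $D_h$ has multiplicity one at a point of $P_{\rho-1}$, and this exhausts $D_h\cdot F=2$. So every branch of $D_h$ along this fiber passes through that point without being tangent to $P_{\rho-1}$, and $D_h$ has multiplicity one at all $\rho+2$ centers. If $F_0$ has coefficient $d$, then $F_1$ has coefficient $d$ and every $P_i$ has coefficient $2d$. Hence $d=(1-t)/2$.

The branches have the form $\xi=\zeta^2(\varphi(\zeta)+O(\zeta^\rho))$ with $\varphi(0)\neq0$. Absorbing $\sqrt\varphi$ into $\zeta$, the sheets become
\be
\zeta=\pm\,\xi^{1/2}+O\big(\xi^{(\rho+1)/2}\big)\,.
\ee
Monodromy exchanges the signs. The sheets therefore come in pairs of equal weight, and each sign carries total weight one. Any two sheets have contact at least $\frac12$, and two of the same sign have contact at least $(\rho+1)/2$. The left side of \eqref{budget} is then at least $\frac12+\rho/c$, and we obtain
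\be
\rho\leq c\,(1+t/2)\,,\qquad c\in\{6,8\}\,.
\label{double}
\ee

\subsection{Two $E_8$ walls}\label{ss:walls}

It remains to treat $d_1=d_2=\frac56$. These two sheets form a curve $\Sigma$, which is either irreducible or a pair of sections. The divisor $G=\dv g-5\Sigma$ is effective and shares no component with $\Sigma$. On $\bF$, adjunction gives $\Sigma\equiv-K+(p_a(\Sigma)-1)F$, so
\be
G\cdot\Sigma=16-8\,p_a(\Sigma)\leq\begin{cases}16\,,&\Sigma\text{ irreducible}\,,\\ 24\,,&\Sigma\text{ a pair of sections}\,.\end{cases}
\label{instantons}
\ee
This counts point-like instantons. Blowing up a smooth point of $\Sigma$ replaces $G$ by its pullback minus the exceptional curve, and so lowers $G\cdot\Sigma$ by one.

The other sheets have total weight $\frac13$. A point where $D_h$ has multiplicity one is therefore a smooth point of $\Sigma$, and the rest of $D_h$ has multiplicity $\frac16$ there. Thus one branch of $\Sigma$ runs along any flat chain. Also, $\ord g\geq6-6t$ on a curve with $\lambda=t$.

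Suppose $\Sigma$ is irreducible. For a flat simple chain, its two branches contribute at least $\ell+6-6t$ and $6-6t$ to \eqref{instantons}. For a flat double chain, its single branch contributes at least $\rho+2+6-6t$. Hence
\be
\ell\leq4+12t\,,\qquad\qquad\rho\leq8+6t\,.
\label{bisection}
\ee
Along a flat double chain every branch has even degree, so $\Sigma$ is automatically irreducible. In view of \eqref{double}, the bound $\rho\leq8+6t$ therefore holds for all flat double chains.

To get sharp bounds we need the cost of a tail. Suppose that the curves $C_i$, from inside the plateau up to $C_n$, lie in a fiber, each arising from a free point of the one before. We claim:
\begin{itemize}
\item[(T)] One branch of $\Sigma$ passes through all these points. Once they are blown up, it still meets $G$ with multiplicity at least $e(s)$.
\end{itemize}

By (P1) and \eqref{free}, $D_h$ has multiplicity at least $\frac13$ at each point. The components other than $\Sigma$ supply at most $\frac16$, which proves the first statement. Let $Y'$ be the blowup of $\bF$ on which $C_n$ has just appeared. There $C_n$ is a $-1$ curve, $\Sigma\cdot C_n=1$, and the only other fiber component meeting $C_n$ is $C_{n-1}$.

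If $\ord_{C_n}g\geq e(s)$ we are done. Otherwise the second alternative of (P2) holds. The contributions of $C_n$ and $C_{n-1}$ to $\dv g\cdot C_n=6$ then cancel, and $\Sigma$ contributes five. So one further component $H$ of $\dv g$, of multiplicity one, crosses $C_n$ transversally at a point $q$. By (P2), $H$ misses $C_n$ on $Y$, so $q$ is blown up in $Y\to Y'$, and $g$ has multiplicity at least six at $q$. The point $q$ is not on $C_{n-1}$, because $C_{n-1}$ and $C_n$ still meet on $Y$. Since $H$ and $C_n$ together supply only $e(s)\leq5$, it lies on $\Sigma$. These two curves then contribute at least $e(s)$ to $G\cdot\Sigma$, which proves (T).

\subsection{Linear endpoints}\label{ss:linear}

Write $J_\pm=J(s_\pm)$ and suppose that $n\geq J_-+J_++2$. The plateau consists of $\ell+1$ curves, where
\be
\ell=n-1-\delta_--\delta_+\geq\sum_\pm\left(J_\pm-\delta_\pm+\tfrac12\right).
\label{ell}
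\ee
Each term of the sum exceeds $5(1+t)$, except possibly when $h_\pm\geq2$ and $t\in\{\frac13,\frac12\}$. Indeed, it equals $\min(11,6+\lfloor6t\rfloor)+\frac12$ if $h_\pm=1$, it equals $\frac{15}2$ if $h_\pm=2$, and it is at least $\frac{13}2$ otherwise. Since $t\leq1/h_\pm$, it exceeds $\frac92(1+t)$ in all cases. Thus
\be
\ell>9(1+t)>10\,.
\label{long}
\ee

\paragraph{The chain lies in a fiber with multiplicity one.}
Let $Z$ consist of the $-2$ curves among $C_1,\dots,C_n$. It contains the plateau. By (A), $Z$ arises from successive blowups over one point of a smooth blowdown $S$ of $Y$. Reversing the chain if necessary, these proceed from left to right.

Let $q_1,\dots,q_N$ be the centers, up to the one that produces the last curve of the plateau. Then $N\geq\ell+1>10+6t$. Let $\mu_j$ be the multiplicity at $q_j$ of the strict transform of the divisor $D$ on $S$. The $j$-th exceptional curve has coefficient $\sum_{i\leq j}(\mu_i-1)$. Hence $\sum_j\mu_j=N+1-t$, and the last $\ell$ of the $\mu_j$ equal one.

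If a smooth rational curve $V\subset S$ with coefficient $d$ passes through all the $q_j$, then \eqref{adj} gives $N(1-d)+1-t\leq2+(1-d)V^2$. As $d\leq\frac56$, this implies
\be
V^2\geq N-6(1+t)>4\,.
\label{noV}
\ee

Suppose $S=\bP^2$. Each component of $D$ has a constant multiplicity $m$ at the last $\ell$ points. Since $D$ has degree three and multiplicity one there, some component $V$ has $\deg V\leq3m$. If $m\geq2$, the genus formula gives
\be
\ell\,m(m-1)\leq(3m-1)(3m-2)=9m(m-1)+2\,,
\ee
so $\ell\leq10$. If $m=1$ and $V$ is a cubic, then $\ell(1-d)\leq(D-dV)\cdot V=9(1-d)$. Both contradict \eqref{long}. A line or a conic contradicts \eqref{noV}.

So $S$ has a ruling, and $Z$ lies in a fiber of the induced ruling of $Y$. By \eqref{noV}, no fiber component of $S$ passes through $q_N$. Hence $q_N$ is a free point at which $D_h$ has multiplicity one, and the component containing it has multiplicity at most two. The multiplicities of the fiber of $S$ at $q_1,q_2,\dots$ are then $(1,0,0,\dots)$, $(2,0,0,\dots)$ or $(1,1,0,\dots)$. The last two cases give a flat double chain with $\rho\geq N-2>8+6t$, which is impossible.

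All curves of $Z$ therefore have multiplicity one, and the plateau is a flat simple chain. If $C_n$ is not in $Z$, it is either horizontal or, because $F\cdot C_{n-1}=0$, vertical of multiplicity one. The same holds for $C_1$.

\paragraph{There are two $E_8$ sections.}
Compare \eqref{long} with \eqref{simple} and \eqref{bisection}. Either $\Sigma$ is a pair of sections, or $(d_1,d_2)=(\frac56,\frac34)$. In the second case the other sheets have total weight $\frac5{12}$.

Consider in that case an end with $h_\pm\geq2$ and $t\in\{\frac13,\frac12\}$. By (P1), the curve $C_1$ or $C_n$ at that end has coefficient $\frac23$ or $\frac12$, so it is vertical. We may add it to the flat chain, which replaces $\delta_\pm$ by zero in \eqref{ell}. After this, both terms in \eqref{ell} exceed $5(1+t)$, contradicting \eqref{simple}. Hence $\Sigma=\Sigma_++\Sigma_-$ is a pair of sections.

\paragraph{Counting instantons.}
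First suppose $C_1$ and $C_n$ are vertical. Keep an interior plateau curve on $\bF$ and apply (T) in both directions. Then \eqref{instantons} gives
\be
24\geq(n-1)+e(s_-)+e(s_+)\geq n+23-J_--J_+\,,
\ee
contrary to our assumption.

We may therefore suppose that $C_n$ is horizontal. Put $C_n^2=-k_+$, so that $3\leq k_+\leq J_+-1$ by table \ref{t:tails}. The coefficient of $C_n$ is at least $\frac13$ by \eqref{adj}. The flat chain divides the sheets into two sets of weight one, each containing one of $\Sigma_\pm$, so all other sheets have weight at most $\frac16$. Thus $C_n$ is one of the sections, say $\Sigma_+$.

Choose $\bF$ by keeping in each fiber the component that meets $\Sigma_+$. In our fiber this is $C_{n-1}$. Writing $\iota=\Sigma_+\cdot\Sigma_-\geq0$, we have on $\bF$
\be
\Sigma_+^2=-k_+\,,\qquad\Sigma_-^2=k_++2\iota\,,\qquad G\cdot\Sigma_-=12+k_+-3\iota\,.
\ee
If $C_1$ is vertical, (T) gives $12+k_+\geq n-2+e(s_-)$. Hence $n\leq k_++J_-+2\leq J_++J_-+1$.

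If $C_1$ is horizontal, it equals $\Sigma_-$, and $C_1^2=-k_-$ on $Y$ with $k_-\leq J_--1$. The two sections are disjoint on $Y$ and no contracted curve meets $\Sigma_+$, so $\iota=0$. The section $\Sigma_-$ passes through the $n-3$ centers that produce $C_{n-2},\dots,C_2$. Thus $k_+\geq-k_-+n-3$, and again $n\leq J_++J_-+1$.

Every case contradicts the assumption, which proves \eqref{mainA}.

\subsection{Forked endpoints}\label{ss:forked}

Suppose $n\geq15-e(s)\geq10$. Let $Z$ consist of the fork and $C_0,\dots,C_{n-1}$, together with $C_n$ if $s=1$. By (D), $Z$ lies in a fiber in which the $C_i$ form a double chain with $P_i=C_i$. It is flat up to $\rho=n-\delta_+$. If $s\neq1$, the curve $C_n$ is either horizontal or equal to $E$, and $\lambda(C_n)=t\in\{\frac13,\frac12\}$ by (P1).

If $C_n$ is horizontal, it supplies two sheets of weight $\frac23$ or $\frac12$. The other sheets come in equal pairs, so $d_1\leq\frac23$. Then \eqref{double} gives $n-1\leq6+3t<8$, which is false. So $C_n$ is vertical.

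If $d_1\leq\frac34$, then \eqref{double} gives $\rho\leq8+4t$. For $s=1$ this yields $n\leq\max(8+4t,13-2t)<13$. For $s\neq1$ we may take $\rho=n$, so $n\leq8+4/h$. This means $n\leq10$ if $h=2$ and $n\leq9$ if $h=3$.

If $d_1=\frac56$, then $\Sigma$ is irreducible. It passes through the $n+2$ centers leading to $C_n$, so (T) and \eqref{instantons} give $n+2+e(s)\leq16$.

In all cases $n\leq14-e(s)$, which proves \eqref{mainD}.

\section{Compact models}\label{s:models}

We now realize every endpoint in the main result. We can take $f=0$ throughout. A model is then admissible if $\dv g$ has simple normal crossings, with multiplicities at most five, on some smooth birational model.

\subsection{Linear endpoints}\label{ss:modelA}

Take
\be
g=\left(w^{-1}+w^6z+w^6z^{-1}\right)\partial^6\,,\qquad
\ord_ug=6-\max(u_2,\,|u_1|-6u_2)\,.
\label{gA}
\ee
This is the known model of $24$ point-like $E_8$ instantons on an $E_8$ singularity \cite{CPR,AM}. Let $Y_0$ be the smooth toric surface with rays $(0,-1)$, $(\pm1,0)$ and $(i,1)$ for $|i|\leq7$. Call the curves of the last two kinds $\Sigma_\pm$ and $C_i$. They form the chain
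\be
7\,,\;1\,,\;\underbrace{2\,,\dots,\,2}_{13}\,,\;1\,,\;7\,,
\ee
and $g$ has order five on each. The only other component of $\dv g$ is the smooth curve $H$ given by $1+w^7(z+z^{-1})=0$. It meets the chain in one transverse point on each of $C_{\pm7}$. So $Y_0$ is admissible.

If $n\leq13$, shift the cone \eqref{cone} so that $-7\leq r_-<r_+\leq7$. Then $g$ is holomorphic on the toric surface with rays $v_\pm$, $(\pm1,0)$ and $(0,-1)$. It remains so on the minimal resolution, because $6-\ord_ug$ is convex and homogeneous in $u$. This realizes the endpoint.

If $n\geq14$, write $n=j_-+j_++1$ with $6\leq j_\pm\leq J_\pm$, and place the cone at $r_\pm=\pm(j_\pm+s_\pm)$. The two ends of $Y_0$ can be modified independently, and we describe the right one.
\begin{itemize}
\item Suppose $j=6$, or $s=\frac12$ and $j\leq8$, or $s=1$ and $j\leq11$. Add the rays $(i,1)$ up to $i=j+1$. Then blow up nodes between $C_j$ and $C_{j+1}$ until the ray $v_+$ appears. By \eqref{gA}, $g$ is holomorphic on all the new curves.
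\item In the remaining cases, first blow up $H\cap C_7$, where $g$ has multiplicity six. Now $C_7^2=-2$, and the chain ends in $\cdots2\,2\,7$ with $\Sigma_+$ in the role of $C_8$. This is the case $j=8$, $s=\frac16$. For $j=7$, blow up nodes between $C_7$ and $\Sigma_+$ as if $\Sigma_+$ had the ray $(8,1)$. A new curve with ray $u$ then has $\ord g=6-u_2$, so every $s$ is reached.
\end{itemize}

\subsection{Forked endpoints}\label{ss:modelD}

In $\bP^2$, take a smooth conic $Q$, its tangent line $L$ at a point $q$, and another point $o\in L$. Let $p_k$ be a general product of $k$ lines through $o$, and set
\be
g=Q^5L^2\,(Q\,p_4+L^6)\,.
\label{gD}
\ee
By Bertini's theorem, the sextic $H=\{Qp_4+L^6=0\}$ is smooth apart from an ordinary quadruple point at $o$. It meets $Q$ only at $q$, with contact twelve, and it meets $L$ only at $q$ and $o$.

Blow up $o$, where $g$ has multiplicity six. Then blow up successive points of $Q$ starting at $q$, and call the exceptional curves $L',C_0,C_1,\dots$. The curves $L$ and $L'$ become $-2$ curves meeting $C_0$, and
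\be
\ord_Lg=\ord_{L'}g=2\,,\qquad\ord_{C_i}g=\min(4,14-i)\,.
\ee
Once $C_{10}$ appears, $\dv g$ has simple normal crossings, so the model is admissible.

Stopping at $C_{n+1}$ gives the tail $2$, for any $n\leq13$. For $n\leq10$ we can also blow up $C_n\cap C_{n+1}$, which gives the tail $3$. For $n\leq9$ the new curve has $\ord g=2$, so we can blow up its intersection with $C_n$ or with $C_{n+1}$. This gives the tails $4$ and $32$.

\subsection{The $(2,0)$ theories}

A weak del Pezzo surface of degree one can contain an $E_8$ configuration of $-2$ curves, and hence also $E_7$ and $E_6$. The system $|-6K|$ is free of base points, so a general $g$ has a smooth divisor that misses these curves. This completes the proof of the main result.

A $(2,0)$ theory requires the discriminant to miss the singular point, as it does in this last example. The same can be arranged for $A_{23}$ and $D_{16}$ by replacing \eqref{gA} and \eqref{gD} with
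\be
g=\left(w^{-6}+w^6z+w^6z^{-1}\right)\partial^6\,,\qquad\qquad g=Q^5\,(Q\,p_6+L^8)\,.
\ee
In the first model use the rays $(i,1)$ with $|i|\leq12$. In the second, blow up $o$ and sixteen points of $Q$. In both cases $\dv g$ has simple normal crossings and avoids the $A_{23}$ or $D_{16}$ configuration. Lower ranks are obtained from subdiagrams, so the list of $(2,0)$ theories is as stated in section \ref{s:intro}.

The first model is the familiar stack of $24$ M5-branes in heterotic M-theory on K3 \cite{SW}. By contrast, $(2,0)$ supergravity allows rank at most $21$ \cite{HV,BLO}.

Contracting $C_{12}$ together with the $A_{23}$ chain gives the E-string theory of rank $24$. A higher rank would contain $A_{24}$ and is excluded. Likewise, the theories $\mathcal T_p(N,M)$ of \cite{DHMP} and the theories of $p$ M5-branes on any ADE singularity \cite{DHTV} have endpoint $A_{p-1}$. They can be recoupled only if $p\leq24$.

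\subsection{The largest orbifold group}

By \eqref{cone} and \eqref{mainA}, a linear endpoint with $n\geq1$ has
\be
|\Gamma|\leq h_-h_+\,(J_-+s_-+J_++s_+)\leq2\cdot6\cdot49=588\,,
\ee
because $h\,(J+s)\leq49$, with equality only at $s=\frac16$. The bound is $36$ when $n=0$, $348$ for forked endpoints, and $120$ in type $E$. The defect group is the abelianization of $\Gamma$ \cite{DHPR}, so its order is also at most $588$.

The maximum is attained only by $7\,2^{15}\,7$, where $\bZ_{588}$ acts with weights $(1,97)$. In section \ref{ss:modelA} this endpoint lies on the blowup $Y$ of $Y_0$ at two points, which has Picard number $18$. Contracting the seventeen curves gives a base $B$ of Picard number one with a single orbifold point. The class $K_B$ pulls back to $K_Y$ plus $\frac56$ times the sum of these curves. Hence the gravitational anomaly coefficient of \cite{DHMP} has the fractional norm
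\be
K_B\cdot K_B=-8+\tfrac56\cdot10=\tfrac13\,.
\ee
Each of the seventeen curves carries $E_8$, and each of the sixteen nodes requires eleven blowups. All $17+16\cdot11=193$ tensor multiplets of the model of \cite{CPR,AM} thus belong to this one SCFT.

\section{Conclusions and future directions}\label{s:future}

We have determined which orbifold singularities occur on a compact F-theory base. For the longest endpoints, the bounds reduce to counting point-like instantons on two $E_8$ sections or on one $E_8$ bisection. Correspondingly, the two Weierstrass models \eqref{gA} and \eqref{gD} realize all the linear and forked cases.

A finer problem is to decide which gauge algebras can be placed on each allowed endpoint. One can also ask which orbifold points can coexist. We used only one fiber in \eqref{budget}, and keeping the others should constrain such collections. Finally, our argument is geometric. It would be useful to derive the same bounds from the worldsheet of the heterotic string, in the spirit of \cite{KVX}, and so learn whether they hold beyond F-theory.

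\appendix

\section{The local list}\label{ap:local}

Here we show that an endpoint on an admissible surface has one of the forms in section \ref{ss:endpoints} or is $E_{6,7,8}$. The classification itself is due to \cite{HMV}. The graph of a quotient singularity is a chain, or a star whose three arms have determinants $(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ \cite{Brieskorn}.

\paragraph{Chains.}
Record a dual lattice vector $m$ by the pair $(m\cdot v_-,m\cdot v_+)$. For exponents of $f$ and $g$, both entries are at most six. We claim that some nonzero lattice vector lies in $[0,6]^2$.

Suppose not. Every ray inside the cone pairs positively with some exponent. Hence there are exponents $(a,-b)$ and $(-a',b')$ with $a,b,a',b'>0$, $a,b'\leq6$ and $ab'>a'b$. Among all pairs of lattice vectors with these properties, minimize $a+b+a'+b'$. The sum of the two vectors has a positive entry and no entry above six, so its other entry is negative. It can then replace one of the two vectors, preserving $ab'-a'b$ and lowering $a+b+a'+b'$. This is a contradiction.

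So take a primitive $m\in[0,6]^2$. If both entries are positive, using $m$ as the second coordinate gives \eqref{cone}. If, say, $m=(0,p)$, then $|\Gamma|=p\leq6$. We then use instead a lattice vector $(1,p')$, adding multiples of $m$ to arrange $1\leq p'\leq p$.

\paragraph{Stars of type $(2,2,k)$.}
Let the central curve be $b$. Form the symmetric chain with center $2(b-1)$ and two copies of the long arm. Its central rays can be taken as $(0,1)$ and $(\pm1,b-1)$, so its cone has edges $(\pm a,h)$ with $a\geq2$ and $\gcd(a,h)=1$. The quotient by \eqref{inv} has the given graph, and so it is the given singularity.

Since $\lambda(C_0)>0$, some exponent has $m_2\geq1$ and $|m_1|a+m_2h\leq6$. If $m_1=0$, then $m_2$ is even and $h\leq3$. If $m_1\neq0$, then $a+h\leq6$, and coprimality again gives $h\leq3$.

\paragraph{The remaining stars.}
Let the central curve be $b$, and let the arms, read outward, have continued fractions $p_i/q_i$. One of $f,g$ has order $\nu-k$ on the central curve with $k\geq1$. Let $\nu-k_i$ be its order on the adjacent curve of the $i$-th arm. Adjunction along the arm gives $k_i\leq(\nu+kq_i)/p_i$, and adjunction on the central curve gives $\sum k_i\geq\nu+kb$. Thus
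\be
\nu+kb\leq\sum_i\left\lfloor\frac{\nu+kq_i}{p_i}\right\rfloor.
\label{star}
\ee
Dropping the floors gives $kM\leq\nu$, where $M=(b-\sum q_i/p_i)/(\sum1/p_i-1)$. The graphs with $M=1$ are $E_{6,7,8}$. The only others with $M\leq6$ have $b=2$ and arms $(2,3,\frac32)$, $(2,3,3)$ or $(2,3,\frac43)$, with $M=3,5,5$.

For $(\nu,k)=(6,1)$, inequality \eqref{star} reads $8\leq7$ in all three cases. The first graph also permits $(\nu,k)=(6,2)$ and $(4,1)$, where it reads $10\leq9$ and $6\leq5$. So only $E_{6,7,8}$ remain.

\section{Pairing the sheets}\label{ap:pairs}

We construct the weights in \eqref{pairs}. Write $\omega(\cA)$ for the left side of that inequality. Since $\cA$ and its complement $\cA'$ both have weight one, $\omega(\cA)=\omega(\cA')$.

We use the following fact. Non-negative numbers are the row sums of some weighting of pairs whenever none of them exceeds half their total. To see this, lay them out as arcs filling a circle and pair antipodal points.

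\paragraph{The cases $c=6,8$.}
Numbers $0\leq x_a\leq1$ with $\sum x_a=3$ are the marginals of a probability distribution on triples of distinct sheets. Give each pair in a triple the weight $2/c$, and average over triples. The row sums are $4x_a/c$. Every triple has a pair inside $\cA$ or inside $\cA'$, so any completion of this weighting has $\omega(\cA)\geq1/c$.

For $c=6$ take $x_a=\frac32d_a$, and nothing needs to be added. For $c=8$ choose the $x_a$, with sum three, in the ranges
\be
\max(0,2d_a-\tfrac12)\leq x_a\leq\min(1,2d_a)\,.
\ee
This is possible. If $k$ of the lower bounds are positive, they add up to at most $\min(k,4-k/2)\leq3$. If $k$ of the weights are at least $\frac12$, the upper bounds add up to at least $\max(k,4-k/2)\geq3$. The remainders $d_a-x_a/2$ lie in $[0,\frac14]$ and add up to $\frac12$, so the weighting can be completed.

\paragraph{The cases $c=9,10$.}
Call a sheet light if $d_a\leq\frac16$, and let $W\leq\frac76$ be the total weight of the light sheets. Pair each light sheet with the first sheet, with weight $6d_a/c$. The remainders are non-negative, and half their total is $1-6W/c$.

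The remainder of the first sheet is $\frac56-6W/c$, which is less than half the total. For any other sheet, the remainder plus $6W/c$ is at most
\be
\frac7c+\Big(1-\frac6c\Big)d_a\leq1\,,
\ee
using $d_a\leq\frac23$ for $c=9$ and $d_a\leq\frac34$ for $c=10$. So the weighting can again be completed. Whichever of $\cA$ and $\cA'$ contains the first sheet also contains light sheets of total weight $\frac16$, and hence $\omega(\cA)\geq1/c$.

\end{document}
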